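\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\roman*)},itemsep=0pt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\begin{center}
{\LARGE\textbf{Two-generated simple lattices in products of trees}}\\[18pt]
\begin{minipage}{0.85\textwidth}
\small
Burger and Mozes showed that a cocompact lattice in a product of two trees can be simple. We show that such a simple lattice can be generated by two elements. In fact, every torsion-free cocompact lattice embeds in a torsion-free simple one of rank two, and the number of these simple groups grows superexponentially with the degrees of the trees. We also determine the possible finite orders of a pair of generators: some simple lattice is generated by an element of order $m$ and an element of order $n$ if and only if $m$ and $n$ are not both prime. It follows that there are simple CAT(0) groups generated by three involutions.
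\end{minipage}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Burger and Mozes \cite{BM1,BM2} constructed simple groups that act freely and cocompactly on a product of two trees. These were the first infinite simple groups known to be both finitely presented and torsion-free. The original examples have very large presentations. Rattaggi \cite{Rat07} and Radu \cite{Radu} found much smaller ones, and Lazarovich, Levcovitz and Margolis \cite{LLM} showed that the number of examples grows superexponentially with the degrees of the trees. See \cite{Cap} for a survey.

It is natural to ask how many generators these groups need. Every finite simple group is $2$-generated \cite{AG}, whereas Guba \cite{Guba} found a finitely generated simple group that is not. For Thompson's group $V$ and its relatives, Bleak, Elliott and Hyde \cite{BEH} proved $2$-generation. Their method uses elements of small support, which lattices do not have. Rattaggi \cite{Rat05} found two elements generating a finite-index subgroup of an arithmetic lattice in a product of trees, but that group is residually finite. As far as we know, no simple lattice in a product of trees was known to be $2$-generated.

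Throughout, a \emph{lattice} is a discrete cocompact subgroup of $\Aut(T)\times\Aut(T')$, where $T$ and $T'$ are infinite locally finite trees. It has \emph{degree} $(d,e)$ if the trees are regular of degrees $d$ and $e$.

\begin{thm}\label{thm:two}
Let $\Lambda$ be a torsion-free lattice. For all sufficiently large $d$ and $e$, there is a torsion-free simple lattice of degree $(d,e)$ that contains $\Lambda$ and is generated by two elements.
\end{thm}

\begin{rem}
The group that we construct has a two-dimensional classifying space with Euler characteristic $(d-2)(e-2)$. Since the group is perfect, its second homology has rank $(d-2)(e-2)-1$. So the number of relators needed is unbounded, although the rank is always two.
\end{rem}

Our second result concerns generators of finite order. A group is \emph{$(m,n)$-generated} if it is generated by an element of order $m$ and an element of order $n$.

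\begin{thm}\label{thm:torsion}
Let $m,n\geq2$. There is an $(m,n)$-generated simple lattice if and only if $m$ and $n$ are not both prime. In that case it can be chosen to contain any given torsion-free lattice.
\end{thm}

The obstruction for two primes is elementary, and the content of the theorem is that there is no other. A nonabelian simple group is never generated by two involutions, so the following is best possible.

\begin{cor}\label{cor:involutions}
Every torsion-free lattice embeds in a simple lattice generated by three involutions.
\end{cor}

The construction behind Theorem~\ref{thm:two} leaves most of the defining relations free. This gives many examples: the bound below has the same form as the bounds in \cite{LLM}, where there is no restriction on the rank.

\begin{thm}\label{thm:count}
For all sufficiently large $d$ and $e$, there are at least $(de)^{de/5}$ pairwise nonisomorphic $2$-generated torsion-free simple lattices of degree $(d,e)$.
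\end{thm}

Wiegold and Wilson \cite{WW} proved that every finite direct power of a $2$-generated infinite simple group is $3$-generated. For our groups the third generator is unnecessary.

\begin{thm}\label{thm:products}
The lattices in Theorems~\ref{thm:two} and~\ref{thm:count} can be chosen so that every finite direct product of them, with repetitions allowed, is $2$-generated.
\end{thm}

These are existence results, and they leave the following open.

\begin{que}
Is every simple lattice $2$-generated?
\end{que}

Section~\ref{s:prelims} sets up the presentations that we use and proves a criterion for generation. Section~\ref{s:two} gives the main construction and proves Theorems~\ref{thm:two}, \ref{thm:count} and~\ref{thm:products}. Section~\ref{s:torsion} proves Theorem~\ref{thm:torsion} and Corollary~\ref{cor:involutions}. We obtain simplicity by the strategy of Burger and Mozes: embed a lattice that is not residually finite, and make the local actions large. The deductions of Corollary~\ref{cor:involutions} and Theorem~\ref{thm:products} from our constructions follow those made by Bleak, Donoven, Harper and Hyde \cite{BDHH} for simple vigorous groups.

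We write $x^y=y^{-1}xy$. Permutations act on the right, and lattices act on trees on the left.

\section{Preliminaries}\label{s:prelims}

\subsection{Lattices from tilings}

Let $A$ and $X$ be disjoint finite sets, each with at least three elements, called \emph{letters}. A \emph{tile} is a subset $\{a,a'\}\times\{x,x'\}$ of $A\times X$, where $a=a'$ and $x=x'$ are allowed. A \emph{tiling} is a partition of $A\times X$ into tiles. Tilings are equivalent to the structure sets of \cite{LLM}. To allow vertex stabilisers, we need a slightly more general notion.

\begin{definition}
Let $F$ be a finite group acting faithfully on $A\cup X$, preserving $A$, $X$ and a tiling $\T$. A \emph{twist} is a map $\tau\colon\T\to F$ with $\tau(t^f)=\tau(t)^f$ for all $t$ and $f$, such that whenever $\tau(t)\neq1$, the tile $t$ is a singleton $\{a\}\times\{x\}$ and $\tau(t)$ is an involution fixing $a$ and $x$.

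The associated group $\Gamma$ is generated by $A$, $X$ and the group $F$, subject to
\[
s^2=1,\qquad f^{-1}sf=s^f,\qquad axa'x'=\tau(t)
\]
for all letters $s$, all $f\in F$ and all tiles $t=\{a,a'\}\times\{x,x'\}$.
\end{definition}

For tiles with trivial twist, $\{a,a'\}\times\{x\}$ says that $a^x=a'$, and $\{a\}\times\{x,x'\}$ says that $x^a=x'$. In particular, a singleton with trivial twist says that its two letters commute.

For $x\in X$, let $\pi_x\in\Sym(A)$ interchange $a$ and $a'$ whenever $\{a,a'\}\times\{x,x'\}\in\T$ for some $x'$. Define $\pi_a\in\Sym(X)$ similarly. The \emph{local actions} of $\Gamma$ are the subgroup of $\Sym(A)$ generated by $F$ and all the $\pi_x$, and the subgroup of $\Sym(X)$ generated by $F$ and all the $\pi_a$. A word in the letters is \emph{reduced} if consecutive letters are distinct.

\begin{lemma}\label{lem:normal}
Each element of $\Gamma$ is uniquely of the form $uvf$, where $u$ is a reduced word in $A$, $v$ is a reduced word in $X$ and $f\in F$. Moreover, $\Gamma$ is a vertex-transitive lattice of degree $(|A|,|X|)$ with vertex stabiliser $F$. In each tree, the stabiliser of a vertex acts on the neighbouring vertices as the corresponding local action.
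\end{lemma}

\begin{proof}
Rewrite words using multiplication in $F$ and the rules
\[
ss\to1,\qquad fs\to s^{f^{-1}}f,\qquad xa\to a'x'\tau(t)\quad\text{for }t=\{a,a'\}\times\{x,x'\}\in\T.
\]
This terminates. Indeed, each rule decreases the number of letters, or preserves it and moves a letter of $A$ past a letter of $X$, or leaves the sequence of letter types unchanged and moves or merges elements of $F$. The overlaps not involving the last rule resolve because $F$ acts on the letters, and $fxa$ resolves by equivariance. The overlaps $xxa$ and $xaa$ reduce to $a$ and $x$ by either route, because $\tau(t)$ squares to $1$ and fixes the letters of $t$. So the system is confluent, which gives the normal form. By symmetry there is also a normal form $vuf$.

Let $T_A$ have vertex set $\Gamma/\gen{X,F}$, with $g\gen{X,F}$ joined to $ga\gen{X,F}$ for $a\in A$. The cosets correspond to reduced words in $A$, so $T_A$ is a regular tree of degree $|A|$. A letter $x$ fixes the base vertex and permutes its neighbours as $\pi_x$. Define $T_X$ similarly. The normal forms show that $\Gamma$ is transitive on the vertices of $T_A\times T_X$, with stabiliser $\gen{X,F}\cap\gen{A,F}=F$. The action is faithful because $F$ is faithful on the letters.
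\end{proof}

Let $\Gamma^+$ consist of the elements $uvf$ in which both $u$ and $v$ have even length. This is the normal subgroup of index four that preserves the bipartitions of both trees. If $F=1$, then $\Gamma^+$ acts freely on $T_A\times T_X$, so it is torsion-free. The quotient then has $4$ vertices, $2(|A|+|X|)$ edges and $|A||X|$ squares.

\subsection{Simplicity and embeddings}

\begin{lemma}\label{lem:simple}
Assume that $|A|,|X|\geq6$, that the local actions are $\Sym(A)$ and $\Sym(X)$, and that every finite quotient of $\Gamma$ has order at most four. Then $\Gamma^+$ is simple.
\end{lemma}

\begin{proof}
A reducible lattice is virtually a direct product of free groups, so it is residually finite. Hence $\Gamma$ is irreducible. Burger and Mozes proved that an irreducible vertex-transitive lattice of degree $(d,e)$, with $d,e\geq6$ and with local actions containing the alternating groups, is hereditarily just infinite. (See \cite[Propositions~3.3.1 and~3.3.2]{BM1} and \cite[Theorem~4.1]{BM2}.) So a nontrivial normal subgroup of $\Gamma^+$ has finite index. Its normal core in $\Gamma$ has index at most four, so the subgroup is $\Gamma^+$.
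\end{proof}

Let $\Lambda$ be a torsion-free lattice. It acts freely on its product of trees. Subdividing the trees if necessary, we may assume that it preserves both bipartitions. Each vertex of the quotient square complex $Y$ then has a type in $\{0,1\}^2$. Let $A_\Lambda$ and $X_\Lambda$ be the sets of unoriented horizontal and vertical edges of $Y$. The four sides of a square are distinct and determine a tile in $A_\Lambda\times X_\Lambda$. Call these the \emph{tiles of $\Lambda$}.

\begin{lemma}\label{lem:embed}
The tiles of $\Lambda$ are pairwise disjoint. If $\T$ contains them, then reading the edges along loops at a base vertex of $Y$ embeds $\Lambda$ in $\Gamma^+$.
\end{lemma}

\begin{proof}
By considering types, no edge is a loop, and a horizontal edge and a vertical edge share at most one vertex. If they share one, then they span exactly one corner of a square. So the tiles are disjoint.

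The boundary of each square reads a relator of $\Gamma$, so we obtain a homomorphism. Its image lies in $\Gamma^+$, again by types. A nontrivial element of $\Lambda$ is represented by a horizontal path followed by a vertical path, neither backtracking and not both empty. These paths read reduced words, so the image of the element is nontrivial by Lemma~\ref{lem:normal}.
\end{proof}

From now on, $\Sigma$ is Rattaggi's group \cite{Rat07}. This is a torsion-free simple lattice of degree $(12,8)$ with four orbits of vertices. Being simple, it preserves both bipartitions, so its quotient complex has one vertex of each type. Therefore, in the setting of Lemma~\ref{lem:embed}, the image of $\Sigma$ contains $ss'$ whenever $s$ and $s'$ are two horizontal edges, or two vertical edges, at the base vertex.

\subsection{A generation criterion}

The following lemma turns four generating letters into two generators.

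\begin{lemma}\label{lem:four}
Let $a_1,a_2\in A$ and $x_1,x_2\in X$. Assume that $a_1$ commutes with $x_1$ and $x_2$, and that $a_2$ commutes with $x_1$. Then
\[
\gen{a_1a_2,\,x_1x_2}=\gen{a_1,a_2,x_1,x_2}\cap\Gamma^+.
\]
\end{lemma}

\begin{proof}
Let $L=\gen{a_1a_2,x_1x_2}\leq\Gamma^+$ and $D=\gen{a_1,x_1}$. The letter $a_1$ inverts $a_1a_2$ and centralises $x_1x_2$, while $x_1$ inverts $x_1x_2$ and centralises $a_1a_2$. So $D$ normalises $L$, and $\gen{a_1,a_2,x_1,x_2}=LD$. The result follows since $D=\{1,a_1,x_1,a_1x_1\}$ meets $\Gamma^+$ trivially.
\end{proof}

\section{Torsion-free lattices}\label{s:two}

\subsection{Main construction}

In this section $F=1$. The plan is to let the one pair $(a_2,x_2)$ not constrained by Lemma~\ref{lem:four} produce a new letter. This starts a chain of conjugations that reaches every letter.

\begin{definition}\label{def:main}
Let $\Lambda$ be a torsion-free lattice and let $d$ and $e$ be large. Put $A=\{a_1,a_2\}\sqcup P$ and $X=\{z_1,z_2\}\sqcup Q$, where
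\[
P=A_\Sigma\sqcup A_\Lambda\sqcup\{p_0,p_1,p_2\}\sqcup P',\qquad
Q=X_\Sigma\sqcup X_\Lambda\sqcup\{x_1,x_2,x_3,x_4\}\sqcup Q'.
\]
Here $P'$ and $Q'$ each have at least two elements, and their sizes are chosen so that $|A|=d$ and $|X|=e$.

Identify $P$ with $\Z/(d-2)\Z$ so that $0$ and $1$ are horizontal edges at the base vertex of the quotient complex of $\Sigma$. Define involutions of $P$ by $\rho_1\colon i\mapsto-i$ and $\rho_2\colon i\mapsto1-i$, so that $\rho_1\rho_2\colon i\mapsto i+1$. Define involutions $\sigma_1$ and $\sigma_2$ of $Q$ in the same way, using vertical edges. The tiling $\T$ consists of
\begin{enumerate}[(T1)]
\item the tiles of $\Sigma$ and of $\Lambda$;
\item the five tiles
\[
\{a_2,p_0\}\times\{x_2\},\quad\{p_0\}\times\{x_1,x_3\},\quad\{a_1,a_2\}\times\{x_4\},
\]
\[
\{a_1\}\times\{x_3,z_1\},\quad\{a_2\}\times\{x_3,z_2\};
\]
\item $\{p,p^{\rho_i}\}\times\{z_i\}$ for $p\in P$ and $i\in\{1,2\}$;
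\item $\{p_i\}\times\{q,q^{\sigma_i}\}$ for $q\in Q$ and $i\in\{1,2\}$;
\item an arbitrary tiling of $P'\times Q'$;
\item a singleton for every remaining pair.
\end{enumerate}
\end{definition}

The tiles in (T3) cover $P\times\{z_1,z_2\}$, and those in (T4) cover $\{p_1,p_2\}\times Q$. The other listed tiles avoid these two sets and one another, so $\T$ is a tiling. The pairs $(a_1,x_1)$, $(a_1,x_2)$, $(a_2,x_1)$ and $(p_0,x_4)$ are singletons.

\begin{proposition}\label{prop:main}
Let $\Gamma$ be the group associated with the tiling in Definition~\ref{def:main}. Then the following hold.
\begin{enumerate}
\item The permutations $\pi_{x_2},\pi_{x_4},\pi_{z_1},\pi_{z_2}$ generate $\Sym(A)$, and $\pi_{a_1},\pi_{a_2},\pi_{p_1},\pi_{p_2}$ generate $\Sym(X)$.
\item Every letter lies in $\gen{a_1,a_2,x_1,x_2}$.
\item In any finite quotient, the letters of $A$ have a common image, the letters of $X$ have a common image, and these two images commute.
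\end{enumerate}
Parts {\rm(ii)} and {\rm(iii)} follow from the relations $s^2=1$ and the relations of the tiles outside $P'\times Q'$.
\end{proposition}

\begin{proof}
From the tiling, $\pi_{x_2}=(a_2\ p_0)$ and $\pi_{x_4}=(a_1\ a_2)$, while $\pi_{z_i}$ acts as $\rho_i$ on $P$ and fixes $a_1$ and $a_2$. Since $\gen{\rho_1,\rho_2}$ is transitive on $P$, we obtain $(a_2\ p)$ for every $p\in P$, and hence $\Sym(A)$. Similarly, $\pi_{a_i}=(x_3\ z_i)$, while $\pi_{p_i}$ acts as $\sigma_i$ on $Q$ and fixes $z_1$ and $z_2$. We obtain $(q\ z_i)$ for all $q\in Q$ and $i\in\{1,2\}$. This proves (i).

For (ii), the tiles in (T2) give
\[
p_0=a_2^{x_2},\qquad x_3=x_1^{p_0},\qquad z_1=x_3^{a_1},\qquad z_2=x_3^{a_2}.
\]
By (T3), every letter of $P$ is a conjugate of $p_0$ by a power of $z_1z_2$. In particular we obtain $p_1$ and $p_2$. By (T4), every letter of $Q$ is a conjugate of $x_1$ by a power of $p_1p_2$.

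For (iii), work in a finite quotient. The infinite simple group $\Sigma$ has trivial image, so the letters $0$ and $1$ of $P$ become equal. Conjugating by powers of $z_1z_2$ shows that all letters of $P$ have the same image $\bar a$. Likewise, all letters of $Q$ have the same image $\bar x$. These commute because $p_0$ and $x_4$ do. Now $a_2=p_0^{x_2}$ and $a_1=a_2^{x_4}$ map to $\bar a$, and so $z_i=x_3^{a_i}$ maps to $\bar x$.
\end{proof}

\subsection{Applications}

Let $\Gamma$ be as in Proposition~\ref{prop:main}, and put $\alpha=a_1a_2$ and $\beta=x_1x_2$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The group $\Gamma^+$ is a torsion-free lattice of degree $(d,e)$, and it contains $\Lambda$ by Lemma~\ref{lem:embed}. It is simple by Proposition~\ref{prop:main}(i),(iii) and Lemma~\ref{lem:simple}. Proposition~\ref{prop:main}(ii) and Lemma~\ref{lem:four} give $\Gamma^+=\gen{\alpha,\beta}$.
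\end{proof}

The counting argument below is modelled on \cite{LLM}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Fix $\Lambda$, so that $d-|P'|$ and $e-|Q'|$ are constants, and vary only (T5). Suppose that $e\geq d$; otherwise interchange the roles of $P'$ and $Q'$ in what follows. Each row $\{p\}\times Q'$ can be tiled in at least $\lfloor|Q'|/2\rfloor!$ ways. So, as $\min(d,e)\to\infty$, the logarithm of the number of tilings is at least
\[
\left(\tfrac12-o(1)\right)de\log e\ \geq\ \left(\tfrac14-o(1)\right)de\log(de).
\]

Burger, Mozes and Zimmer \cite[Theorem~1.4.1]{BMZ} proved that any isomorphism between irreducible lattices that are locally primitive on both trees is induced by an isomorphism of the products of trees. This applies to the groups $\Gamma^+$, whose vertex stabilisers in the trees induce at least the alternating groups. Thus $\Gamma^+$ determines its quotient square complex up to isomorphism.

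The $2(d+e)$ edges of this complex are labelled by letters, and the labels around the squares determine $\T$. Hence each isomorphism type arises from at most $(d+e)^{2(d+e)}$ tilings. The logarithm of this number is $o(de\log(de))$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
We claim that the generating pairs $(\alpha,\beta\alpha^j)$, for $j\in\Z$, lie in distinct orbits of $\Aut(\Gamma^+)$. Otherwise some automorphism maps $\beta$ to $\beta\alpha^k$ with $k\neq0$. The centraliser of $\beta$ is nonabelian, since it contains every word of even length in $A_\Sigma$. So it suffices to show that $\beta\alpha^k$ has abelian centraliser.

A tree automorphism $g$ is hyperbolic if, for some vertex $o$, the geodesics from $o$ to $go$ and from $o$ to $g^{-1}o$ begin with different edges. Take $o$ to be the base vertex.

In $T_X$, let $g=\beta\alpha^k$. The two geodesics begin with $x_1$ and $x_2$, because $\pi_{a_1}$ and $\pi_{a_2}$ fix $x_2$. In $T_A$, let $g$ be the conjugate $\alpha^k\beta$, and note that $\pi_{x_1}=1$ and $\pi_{x_2}=(a_2\ p_0)$. The two geodesics begin with $a_1$ and $p_0$ if $k>0$, and with $a_2$ and $a_1$ if $k<0$.

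So $\beta\alpha^k$ is hyperbolic on both trees. Its centraliser acts freely by translations on the product of the two axes, and is therefore abelian. This proves the claim.

Now let $G_1,\dots,G_r$ be groups of the form $\Gamma^+$. By the claim, we can choose generating pairs $(g_i,h_i)$ of $G_i$ such that, for $i\neq j$, no isomorphism $G_i\to G_j$ carries one pair to the other. The $G_i$ are nonabelian simple, so a lemma of Hall \cite{Hall} shows that $(g_1,\dots,g_r)$ and $(h_1,\dots,h_r)$ generate $G_1\times\dots\times G_r$.
\end{proof}

\section{Generators of finite order}\label{s:torsion}

\subsection{The obstruction}

\begin{lemma}\label{lem:primes}
No simple lattice is generated by two elements of prime order.
\end{lemma}

\begin{proof}
Suppose that $G=\gen{g,h}$ is a counterexample. Being simple, $G$ acts on the first tree without inversions. It fixes no vertex, since the action is cocompact. So $g$ and $h$ have disjoint nonempty fixed subtrees. As the orders are prime, every nontrivial element of $\gen g$ has the same fixed subtree as $g$, and similarly for $h$. The ping-pong lemma gives $G=\gen g*\gen h$, which is not simple.
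\end{proof}

\subsection{A lemma on permutations}

Our two generators will fix different vertices. The elements that fix the path between these vertices can pass from one vertex stabiliser to the other. The next lemma shows that this can produce almost all of both stabilisers, provided that one of the orders is composite.

\begin{lemma}\label{lem:perm}
Let $m\geq2$ and let $n$ be composite. There exist a set $\Omega=\{1,\dots,N\}$ with $N\geq13$, and $g,h\in\Sym(\Omega)$ of orders $m$ and $n$, with the following property. Let $C$ be the pointwise stabiliser of $\{1,2\}$. If $H,K\leq\Sym(\Omega)$ satisfy
\[
g\in H,\qquad h\in K,\qquad H\cap C=K\cap C,
\]
then $\Alt(\Omega)\leq H\cap K$.
\end{lemma}

\begin{proof}
We repeatedly use the fact that $\gen{\Alt(\Delta),\Alt(\Delta')}=\Alt(\Delta\cup\Delta')$ when $\Delta$ and $\Delta'$ intersect and each has at least three points. In both cases below, $h$ maps $1$ and $2$ into $\Omega\setminus\{1,2\}$. So it suffices to prove that $\Alt(\Omega)\leq H$, since $K$ then contains $\Alt(\Omega\setminus\{1,2\})$ and $h$.

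First assume that $(m,n)\neq(2,4)$. Write $n=jr$, where $j$ is the least prime divisor of $n$. Then $r\geq2$ and $(m,r)\neq(2,2)$, so the triangle group of type $(m,r,7)$ is Fuchsian.

We use a theorem of Liebeck and Shalev \cite[Theorem~1.9]{LS}. For each elliptic generator of a Fuchsian group, of order $m_i$ say, prescribe a class of even permutations in $\Sym(N)$ consisting of $m_i$-cycles and a bounded number of fixed points. Then, as $N\to\infty$, almost every homomorphism to $\Sym(N)$ taking the generators into these classes has image containing $\Alt(N)$.

Take $N$ to be a large multiple of $14mn$. Prescribe no fixed points for the generators of orders $m$ and $7$, and $2n$ fixed points for the generator of order $r$. All three classes are even. We obtain $\Alt(\Omega)=\gen{g,c}$, where $g$ has order $m$, and $c$ has $2n$ fixed points and $j(N-2n)/n$ cycles of length $r$.

Hence $c=h^j$ for a permutation $h$ that has cycles of length $n$ on the support of $c$ and cycles of length $j$ on its fixed points. Number the points so that $1$ and $2$ lie in different $j$-cycles of $h$. Then $c\in K\cap C\leq H$, so $\Alt(\Omega)\leq H$.

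Now assume that $(m,n)=(2,4)$. Take $N=13$ and
\[
g=(1\ 9)(2\ 11)(3\ 6)(4\ 8)(5\ 13)(7\ 10),\qquad h=(1\ 3)(2\ 4)(5\ 6\ 7\ 8)(9\ 10\ 11\ 12).
\]
Since $h^2\in K\cap C$, the group $H$ contains
\[
gh^2=(1\ 11\ 2\ 9)(3\ 8\ 4\ 6)(5\ 13\ 7\ 12\ 10).
\]
Its fourth power $w$ is a $5$-cycle in $H\cap C$, so $w\in K$. The supports of $w$ and $w^h$ meet only in the point $13$, so these two cycles generate $\Alt(\{5,\dots,13\})$. This group lies in $K\cap C$, and hence in $H$. Finally, $g$ maps $\{1,2,3,4\}$ into $\{5,\dots,13\}$, so $\Alt(\Omega)\leq H$.
\end{proof}

\subsection{The twisted construction}

Fix $\Omega$, $g$ and $h$ as in Lemma~\ref{lem:perm}. Let $F=\Sym(\Omega\cup\{0\})$, acting by conjugation on its set $I$ of transpositions. Take the tiling $\T$ of Definition~\ref{def:main}, using only singletons in (T5). Choose distinct $p,p'\in P'$ and distinct $q,q'\in Q'$.

For each $k\in I$, take copies $A(k)$ and $X(k)$ of $A$ and $X$, with letters $s(k)$. Let $F$ act by $s(k)^f=s(k^f)$. Put $\widehat A=\bigsqcup_kA(k)$ and $\widehat X=\bigsqcup_kX(k)$.

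\begin{definition}\label{def:twisted}
Tile $\widehat A\times\widehat X$ as follows.
\begin{enumerate}[(U1)]
\item Tile each $A(k)\times X(k)$ by a copy of $\T$.
\item For all distinct $k,l\in I$, use the tiles
\begin{gather*}
\{p_0(k)\}\times\{x_1(l),x_2(l)\},\qquad\{a_1(k),a_2(k)\}\times\{x_1(l)\},\\
\{p(k),p(k^l)\}\times\{q(l)\},\qquad\{p'(l)\}\times\{q'(k),q'(k^l)\}.
\end{gather*}
\item Use a singleton for every remaining pair.
\end{enumerate}
Give the tile $\{p(k)\}\times\{q(k)\}$ the twist $k$, and give every other tile the trivial twist. Let $\Gamma$ be the associated group.
\end{definition}

The tiles in (U2) avoid those in (U1), since $k\neq l$ implies $k^l\neq l$. The four families in (U2) use different letters of $A$, and two tiles in the same family are equal or disjoint. The tiling is $F$-invariant, the twist is equivariant, and $k$ fixes $p(k)$ and $q(k)$. So $\Gamma$ is well defined.

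\begin{proposition}\label{prop:twisted}
Let $\Gamma$ be as in Definition~\ref{def:twisted}. Put $i=(0\ 1)$, $j=(0\ 2)$ and $\gamma=a_2(i)\,x_2(j)$. Then $\Gamma^+$ is simple, contains $\Lambda$, and is generated by $g$ and $h^\gamma$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:embed} gives $\Lambda\leq\Gamma^+$.

Consider the local actions. The permutations associated with $x_2(l)$, $x_4(l)$, $z_1(l)$ and $z_2(l)$ fix every letter outside $A(l)$. By Proposition~\ref{prop:main}(i), the local action on $\widehat A$ contains $\Sym(A(l))$ for every $l$. For $k\neq l$, conjugation by $\pi_{q(l)}$ takes the transposition $(p(k)\ p'(k))$ to $(p(k^l)\ p'(k))$. Since $I$ is a conjugacy class that generates $F$, these transpositions connect all the copies of $A$. So the local action is $\Sym(\widehat A)$. The same argument, with $a_1(l)$, $a_2(l)$, $p_1(l)$, $p_2(l)$ and $p'(l)$, gives $\Sym(\widehat X)$.

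Next consider a finite quotient. Proposition~\ref{prop:main}(iii) applies to each copy, because the twisted tile lies in $P'\times Q'$. In particular $k=(p(k)q(k))^2$ has trivial image for every $k\in I$. So $F$ has trivial image, and all copies of a letter have the same image. The quotient therefore has order at most four, and $\Gamma^+$ is simple by Lemma~\ref{lem:simple}.

It remains to prove that $L=\gen{g,h^\gamma}$ is all of $\Gamma^+$. Certainly $L\leq\Gamma^+$. Let
\[
H=\{f\in\Sym(\Omega)\mid f\in L\},\qquad K=\{f\in\Sym(\Omega)\mid f^\gamma\in L\}.
\]
An element of $\Sym(\Omega)$ that fixes $1$ and $2$ commutes with $\gamma$. So Lemma~\ref{lem:perm} applies, and $L$ contains $f^{-1}f^\gamma=(\gamma^f)^{-1}\gamma$ for every $f\in\Alt(\Omega)$.

Put $k=(0\ 3)$. By (U3), the letters $a_2(l)$ and $x_2(l')$ commute whenever $l\neq l'$. Taking $f=(1\ 3\ 4)$ and $f=(2\ 3\ 4)$ therefore gives
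\begin{equation}\label{eq:start}
a_2(k)\,a_2(i)\in L,\qquad x_2(k)\,x_2(j)\in L.
\end{equation}
By Lemma~\ref{lem:four}, $L$ contains $M\cap\Gamma^+$, where $M=\gen{a_2(i),a_2(k),x_2(j),x_2(k)}$. Using (U1) and (U2), we find in $M$ the successive letters
\[
p_0(k)=a_2(k)^{x_2(k)},\qquad x_1(j)=x_2(j)^{p_0(k)},\qquad a_1(k)=a_2(k)^{x_1(j)}.
\]
So $L$ contains $a_1(k)a_2(k)$ and $x_1(j)x_2(j)$. Conjugating the second element by $(2\ 3\ 4)\in L$ gives $x_1(k)x_2(k)\in L$. A second application of Lemma~\ref{lem:four}, together with Proposition~\ref{prop:main}(ii), shows that
\begin{equation}\label{eq:copy}
\gen{A(k),X(k)}\cap\Gamma^+\leq L.
\end{equation}
In particular $k=(p(k)q(k))^2\in L$, so $F=\gen{\Alt(\Omega),k}\leq L$.

Now conjugate \eqref{eq:start} and \eqref{eq:copy} by $F$. From \eqref{eq:copy}, $L$ contains the product of any two letters in the same $A(l)$ or the same $X(l)$. From \eqref{eq:start}, it contains $a_2(l)a_2(l')$ and $x_2(l)x_2(l')$ whenever the transpositions $l$ and $l'$ share a point. Any two transpositions are joined by a chain of such pairs. Hence $L$ contains every word of even length in $\widehat A$ and every word of even length in $\widehat X$. Since $F\leq L$, the normal form gives $L=\Gamma^+$.
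\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
If $m$ and $n$ are both prime, apply Lemma~\ref{lem:primes}. Otherwise we may assume that $n$ is composite and apply Proposition~\ref{prop:twisted}. The generators have orders $m$ and $n$, because $F$ embeds in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:involutions}]
Apply Proposition~\ref{prop:twisted} with $(m,n)=(2,4)$. The permutation $h$ is a product of two involutions $h_1,h_2\in F$. Since $F\leq\Gamma^+$, we have $\Gamma^+=\gen{g,h_1^\gamma,h_2^\gamma}$.
\end{proof}

\end{document}
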